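\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfI}{\mathsf I}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Damped Euler system with attractive Riesz forces]{A short proof of global stability for the damped Euler system with attractive Riesz forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Jung, and Lee on global existence and exponential decay near equilibrium for the periodic damped Euler system with an attractive Riesz force. Existence, uniqueness, time continuity, and decay all follow from one linear $L^2$ inequality. The argument needs no iteration, no Sobolev commutator estimates for fractional derivatives, and no separate local theory, and it covers every interaction strength below the linear instability threshold. We also reprove their $L^2$ decay theorem for bounded solutions.
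\end{abstract}
\maketitle

\section{Introduction}

This note concerns a compressible fluid on the torus $\T^d$, $d\ge1$, which is slowed by friction and attracts itself through a Riesz potential. Its density $\rho$ and velocity $u$ solve
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma=-\nu\rho u+\lambda\rho\nabla K(\rho-1),\qquad K:=\Lambda^{\alpha-d},
\end{aligned}
\end{equation}
where $\gamma\ge1$, $\nu>0$, $\lambda>0$, $\alpha<d$, and $\Lambda=(-\Delta)^{1/2}$. As in \cite{CJL}, the data $(\rho_0,u_0)$ are always assumed to be neutral:
\begin{equation}\label{neutral}
\int_{\T^d}(\rho_0-1)\,dx=0.
\end{equation}
The continuity equation preserves this condition.

Choi and Jeong \cite{CJe} developed the local theory of the Euler--Riesz system. Global small solutions of the damped, pressureless, repulsive system were constructed in \cite{CJ23,CSX}. For \eqref{ER}, Choi, Jung, and Lee \cite{CJL} proved that $(\rho,u)=(1,0)$ is exponentially stable in $H^m$, $m>1+d/2$, when $\max\{d-2,0\}\le\alpha<d$ and $\lambda$ is small. The difficulty lies in the range $\alpha>d-1$, where $\nabla K$ has positive order. They lower the order of the force term by an iteration, which adds about $2/(d-\alpha)$ corrections to the energy, and they refer to the method of \cite{CJe} for local existence. We know of no other proof of their theorem. The closest alternative technique is the modified energy of \cite{CJe}, a version of which is used in \cite{SXZ} for a repulsive viscous system. It has a single correction, a weighted norm of $K^{1/2}$ applied to the top derivatives, and it also relies on commutators of fractional derivatives with variable coefficients.

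Our purpose is to show that these devices can be dispensed with. Apart from elementary analysis, we use only the classical facts listed in Lemma \ref{lem:classical}.

\subsection{Reformulations and notation}
We take $\T^d=(\R/2\pi\Z)^d$ with Lebesgue measure normalized to total mass one, and write $\int$ for $\int_{\T^d}$. The operator $\Lambda^s$ has symbol $|n|^s$ for $n\ne0$ and annihilates constants. Thus $0\le K\le1$ on $L^2$. Any other period reduces to this one by a dilation of $(x,t)$, which only rescales $\nu$ and $\lambda$. We denote the scalar product and norm of $L^2$ by $\la\cdot,\cdot\ra$ and $\|\cdot\|$, and we set $\la f,g\ra_{H^k}=\sum_{|\beta|\le k}\la\pa^\beta f,\pa^\beta g\ra$. The notation $f\sim g$ means $cg\le f\le Cg$ for positive constants $c,C$.

The results of \cite{CJL} are stated for the variable
\[
h=\frac{2\sqrt\gamma}{\gamma-1}\bigl(\rho^{\frac{\gamma-1}2}-1\bigr)\quad(\gamma>1),\qquad h=\ln\rho\quad(\gamma=1).
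\]
For $\rho>0$, the chain rule turns \eqref{ER} into
\begin{equation}\label{ERh}
\begin{aligned}
&\pa_th+u\cdot\nabla h+\bigl(\sqrt\gamma+\tfrac{\gamma-1}2h\bigr)\nabla\cdot u=0,\\
&\pa_tu+u\cdot\nabla u+\bigl(\sqrt\gamma+\tfrac{\gamma-1}2h\bigr)\nabla h=-\nu u+\lambda\nabla K(\rho(h)-1).
\end{aligned}
\end{equation}
We state our results for $(h,u)$ too, but prove them for $U=(a,u)$, where $a=\rho-1$. With $\theta=\gamma\rho^{\gamma-2}$, define a linear operator acting on pairs $V=(b,v)$ by
\[
A_UV:=\bigl(u\cdot\nabla b+\rho\nabla\cdot v,\ \ u\cdot\nabla v+\theta\nabla b-\lambda\nabla Kb+\nu v\bigr),\qquad L_U:=\pa_t+A_U.
\]
Then \eqref{ER} reads $L_UU=0$, and neutrality says that $U$ takes values in
\[
\cH:=\Bigl\{(b,v)\in L^2\times(L^2)^d:\ \int b\,dx=0\Bigr\}.
\]

\subsection{Main results}
The first theorem contains \cite[Theorem 1.1]{CJL}.

\begin{theorem}\label{thm1}
Let $d\ge1$, $\gamma\ge1$, $\nu>0$, $\alpha<d$, and $0<\lambda<\gamma$, and let $m>1+d/2$ be an integer. There are $\e,\mu,C>0$ such that, for all data satisfying \eqref{neutral} and $\|(h_0,u_0)\|_{H^m}\le\e$, the system \eqref{ERh} has a unique solution $(h,u)\in\mc([0,\infty);H^m)$, and
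\[
\|(h,u)(t)\|_{H^m}\le Ce^{-\mu t}\|(h_0,u_0)\|_{H^m}\qquad\text{for all }t\ge0.
\]
The constants depend only on $d,m,\alpha,\gamma,\nu$, and a positive lower bound for $\gamma-\lambda$.
\end{theorem}

\begin{remark}
In the linearized system, the density modes with $|n|=1$ solve $y''+\nu y'+(\gamma-\lambda)y=0$. This equation has a nondecaying solution when $\lambda\ge\gamma$. Hence Theorem \ref{thm1} covers the whole range of linear exponential stability.
\end{remark}

The second theorem contains \cite[Theorem 1.2]{CJL}, whose hypotheses on $h$ amount to two-sided bounds on $\rho$. As in the proof given there, the admissible size of $\lambda$ depends on these bounds. This theorem is not used in the proof of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $d\ge1$, $\gamma\ge1$, $\nu>0$, $\alpha<d$, and $0<\rho_*\le1\le\rho^*$. There is $\lambda_0=\lambda_0(d,\alpha,\gamma,\rho_*,\rho^*)>0$ with the following property. If $0<\lambda\le\lambda_0$ and $(\rho,u)$ is a global $\mc^1$ solution of \eqref{ER}--\eqref{neutral} with $\rho_*\le\rho\le\rho^*$ and $\sup|u|<\infty$, then
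\[
\|(h,u)(t)\|\le Ce^{-\mu t}\|(h_0,u_0)\|\qquad\text{for all }t\ge0,
\]
where $C,\mu>0$ depend only on the parameters above and on $\sup|u|$.
\end{theorem}

\subsection{Ideas of the proof}

\subsubsection{The linear inequality}
The variable $h$ makes the acoustic terms symmetric, but it makes the force nonlinear. In the variable $a$ the force is linear and commutes with derivatives. We therefore keep $a$, and measure $V=(b,v)$ by
\[
\int\bigl(\theta b^2-\lambda bKb+\rho|v|^2\bigr)\,dx+2\delta\int v\cdot\nabla\Lambda^{-2}b\,dx.
\]
The weights fall on the local terms, and none falls on $K$. The pressure and the force then cancel against the continuity equation in the same integration by parts. The only nonlocal term that needs an argument is $\int b\,u\cdot\nabla Kb\,dx$, and it is harmless because the kernel of $\nabla K$ is odd.

These ingredients have well-known sources. Symmetrization by the second derivative of an energy goes back to Friedrichs and Lax \cite{FL}. The first integral is the quadratic analogue of the relative energy used for Euler--Poisson and Euler--Riesz systems in \cite{LT,ACC,AGT}, and density weights appear in the pressureless estimates of \cite{CJe}. The second integral is a compensating term in the sense of Shizuta and Kawashima \cite{SK}, and terms of this kind are also used in \cite{CJL}. The use of the odd kernel is the familiar symmetrization of vortex dynamics \cite{Sch} and of modulated energy estimates \cite{Ser,Ros}.

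\subsubsection{Construction of the solution}
We multiply the equation by the symmetrizer before projecting it onto trigonometric polynomials. The linear inequality then applies directly to the Galerkin approximations, which are therefore global and decay at a uniform rate. The argument of C\'ea's lemma \cite{Cea} shows that their residuals tend to zero. Applied to differences, the same inequality gives convergence, uniqueness, and continuity in time.

\subsection{Organization of the paper}
Section \ref{sec:2} collects the tools. Section \ref{sec:3} proves the linear inequality and applies it to the approximate solutions. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:4} and \ref{sec:5}, respectively.

\section{Preliminaries}\label{sec:2}

\subsection{Classical inequalities}
For (i) and (ii) below see \cite[Chapter 2]{Maj}. Part (iii) is Friedrichs' lemma \cite{Fr}.

\begin{lemma}\label{lem:classical}
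Let $m>1+d/2$ be an integer.
\begin{itemize}
\item[(i)] For real $s>d/2$, the space $H^s$ is a Banach algebra, $H^s\subset\mc^0$, and $H^{s+1}\subset\mc^1$.
\item[(ii)] For $|\beta|\le m$, one has $\|\pa^\beta(fg)-f\pa^\beta g\|\le C\|f\|_{H^m}\|g\|_{H^{m-1}}$.
\item[(iii)] Let $J_\eta$ be a standard mollifier, $f\in\mc^1$, and $g\in L^2$. Then $\|[f\pa_i,J_\eta]g\|$ is at most $C\|\nabla f\|_{L^\infty}\|g\|$ and tends to zero as $\eta\to0$.
\end{itemize}
\end{lemma}

By (i), a convergent power series without constant term defines a Lipschitz map near the origin of $H^m$. This applies to $a\mapsto\theta-\gamma$, to $a\mapsto h$, and to $h\mapsto a$. In particular $\|a\|_{H^m}\sim\|h\|_{H^m}$ when either norm is small.

We also use the operator $Q:=\nabla\Lambda^{-2}$ and its adjoint $Q^*$. For $(b,v)\in\cH$, Fourier series give
\begin{equation}\label{Q}
\nabla\cdot Qb=-b,\qquad \|Qb\|\le\|\nabla Qb\|=\|b\|,\qquad \|Q^*v\|\le\|\nabla Q^*v\|=\|Q\nabla\cdot v\|\le\|v\|.
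\end{equation}

\subsection{An estimate for the Riesz force}

\begin{lemma}\label{lem:riesz}
Let $(r,s)=(\infty,2)$ or $(2,\infty)$. For a vector field $w\in W^{1,r}$ and a function $b\in H^1\cap L^s$,
\[
\Bigl|\int b\,w\cdot\nabla Kb\,dx\Bigr|\le C(d)\,\|\nabla w\|_{L^r}\|b\|_{L^s}\|b\|.
\]
\end{lemma}

\begin{proof}
Let $g_\tau(z)=\sum_ne^{-\tau|n|^2}e^{in\cdot z}$ be the heat kernel, and let $|z|$ be the distance from $z$ to $0$ in $\T^d$. Then
\[
\int|z|\,|\nabla g_\tau(z)|\,dz\le Ce^{-\tau}.
\]
For $\tau\ge1$ this follows from the Fourier series. For $\tau\le1$ it holds because $g_\tau$ is a periodized Gaussian, and the corresponding integral over $\R^d$ is independent of $\tau$. Since $\nabla g_\tau$ is odd,
\[
\int b\,w\cdot(\nabla g_\tau*b)\,dx=\frac12\iint\nabla g_\tau(z)\cdot\bigl(w(x)-w(x-z)\bigr)\,b(x)\,b(x-z)\,dx\,dz.
\]
By H\"older's inequality and $\|w-w(\cdot-z)\|_{L^r}\le|z|\|\nabla w\|_{L^r}$, this is bounded in absolute value by $Ce^{-\tau}\|\nabla w\|_{L^r}\|b\|_{L^s}\|b\|$. It remains to integrate in $\tau$, using the identity
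\[
\nabla Kb=\frac1{\Gamma(\kappa)}\int_0^\infty(\nabla g_\tau*b)\,\tau^{\kappa-1}\,d\tau\quad\text{in }L^2,\qquad\kappa=\frac{d-\alpha}2,
\]
which is checked on each Fourier mode.
\end{proof}

\section{A priori estimates}\label{sec:3}

In this section and the next, the hypotheses of Theorem \ref{thm1} are in force. Fix $\omega\in(0,1]$ with $\omega\le\gamma-\lambda$, and then fix $\delta>0$ such that
\[
\delta\le\frac\omega2,\qquad\delta\Bigl(1+\frac{\nu^2}{2\omega}\Bigr)\le\frac\nu2.
\]
Our symmetrizer is the symmetric operator on $L^2$ given by
\[
S_UV:=(\theta b-\lambda Kb,\ \rho v)+\delta\,(Q^*v,\ Qb).
\]
At $U=0$, the operators $A_0$ and $S_0$ are Fourier multipliers of orders one and zero. The differences are local:
\begin{equation}\label{local}
A_U-A_0=\sum_{i=1}^dB_i\pa_i,\qquad S_U-S_0=B_0,
\end{equation}
where the nonzero entries of the matrices $B_0,\dots,B_d$ are among $a$, $\theta-\gamma$, $u_1,\dots,u_d$. Suppose that $\|U\|_{H^m}$ is small, so that in particular $|a|\le1/2$. Then $\|B_i\|_{H^m}\le C\|U\|_{H^m}$, and Lemma \ref{lem:classical} gives, for $|\beta|\le m$,
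\begin{align}
\|A_UV\|_{H^{m-1}}&\le C\|V\|_{H^m},&\|(S_U-S_0)V\|_{H^{m-1}}&\le C\|U\|_{H^m}\|V\|_{H^{m-1}},\label{prod}\\
\|[\pa^\beta,A_U]V\|&\le C\|U\|_{H^m}\|V\|_{H^m},&\|[\pa^\beta,S_U]V\|&\le C\|U\|_{H^m}\|V\|_{H^{m-1}}.\label{comm}
\end{align}

\subsection{The linear inequality}

\begin{lemma}\label{lem:key}
There are $\e_0,c>0$ such that, whenever $\|U\|_{H^m}\le\e_0$,
\[
\la S_UV,V\ra\sim\|V\|^2\quad\text{for }V\in L^2,\qquad\la S_UA_UV,V\ra\ge c\|V\|^2\quad\text{for }V\in\cH\cap H^1.
\]
\end{lemma}

\begin{proof}
We have $\la S_0V,V\ra\ge(\omega-\delta)\|V\|^2$, so the first claim follows from \eqref{local}. For the second, put $q=\theta b-\lambda Kb$ and write
\[
\la S_UA_UV,V\ra=\la A_UV,(q,\rho v)\ra+\delta\la A_UV,(Q^*v,Qb)\ra=:\sfI_1+\delta\,\sfI_2.
\]
Since $\theta\nabla b-\lambda\nabla Kb=\nabla q-b\nabla\theta$, we find
\begin{align*}
\sfI_1&=\int\Bigl(\nu\rho|v|^2-\rho b\,v\cdot\nabla\theta+\rho\nabla\cdot(qv)+\tfrac12u\cdot\bigl(\theta\nabla b^2+\rho\nabla|v|^2\bigr)-\lambda(Kb)\,u\cdot\nabla b\Bigr)\,dx\\
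&=\int\Bigl(\nu\rho|v|^2-\rho b\,v\cdot\nabla\theta-q\,v\cdot\nabla\rho-\tfrac12b^2\nabla\cdot(\theta u)-\tfrac12|v|^2\nabla\cdot(\rho u)+\lambda(\nabla\cdot u)\,bKb\Bigr)\,dx\\
&\quad+\lambda\int b\,u\cdot\nabla Kb\,dx.
\end{align*}
Only the last integral still contains a derivative of $V$, and Lemma \ref{lem:riesz} with $r=\infty$ controls it. Hence
\[
\sfI_1\ge\nu\|v\|^2-C\|U\|_{H^m}\|V\|^2.
\]
Next, $\|(Q^*v,Qb)\|_{H^1}\le C\|V\|$ by \eqref{Q}. After one integration by parts, \eqref{local} shows that replacing $A_U$ by $A_0$ changes $\sfI_2$ by at most $C\|U\|_{H^m}\|V\|^2$. Moreover,
\begin{align*}
\la A_0V,(Q^*v,Qb)\ra&=\la Q\nabla\cdot v,v\ra+\la\gamma b-\lambda Kb,b\ra+\nu\la v,Qb\ra\\
&\ge-\|v\|^2+\omega\|b\|^2-\nu\|v\|\|b\|\ \ge\ \frac\omega2\|b\|^2-\Bigl(1+\frac{\nu^2}{2\omega}\Bigr)\|v\|^2.
\end{align*}
By the choice of $\delta$, we obtain $\sfI_1+\delta\,\sfI_2\ge\frac\nu2\|v\|^2+\frac{\delta\omega}2\|b\|^2-C\|U\|_{H^m}\|V\|^2$. Now take $\e_0$ small.
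\end{proof}

We call $V$ \emph{admissible} if $V\in\mc^1([0,T];\cH)\cap\mc([0,T];H^1)$.

\begin{lemma}\label{lem:energy}
There are $\e_1\in(0,\e_0]$ and $\mu>0$ with the following property. Suppose that
\begin{equation}\label{small}
U\in\mc^1(\T^d\times[0,T]),\qquad\|U(t)\|_{H^m}+\|\pa_tU(t)\|_{H^{m-1}}\le\e_1\quad\text{for }0\le t\le T.
\end{equation}
Then every admissible $V$ satisfies
\begin{equation}\label{energy}
\frac d{dt}\la S_UV,V\ra+4\mu\la S_UV,V\ra\le2\la S_UL_UV,V\ra,
\end{equation}
and consequently
\begin{equation}\label{duhamel}
\|V(t)\|\le C\|V(0)\|+C\int_0^t\|L_UV\|\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\la S_UV,V\ra$. Since $S_U$ is symmetric,
\[
E'=2\la S_UL_UV,V\ra-2\la S_UA_UV,V\ra+\int\bigl(b^2\pa_t\theta+|v|^2\pa_t\rho\bigr)\,dx\le2\la S_UL_UV,V\ra-(2c-C\e_1)\|V\|^2.
\]
This gives \eqref{energy} when $\e_1$ is small. It follows that $E'\le C\|L_UV\|\sqrt E$, which gives \eqref{duhamel}.
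\end{proof}

\subsection{Approximate solutions}
For $j\ge1$, let $X_j$ be the space of trigonometric polynomials in $\cH$ with frequencies $|n|\le j$. The orthogonal projection $P_j:L^2\to X_j$ commutes with derivatives. Given $U_0\in\cH\cap H^m$, consider the problem
\begin{equation}\label{galerkin}
P_jS_UL_UU=0,\qquad U(t)\in X_j,\qquad U(0)=P_jU_0.
\end{equation}
When $\|U\|_{H^m}<\e_0$, the operator $P_jS_U$ is positive definite on $X_j$. Thus \eqref{galerkin} can be solved for $\pa_tU$, and it is an ordinary differential equation with smooth right-hand side in an open ball of $X_j$.

\begin{proposition}\label{prop}
If $\|U_0\|_{H^m}$ is small enough, independently of $j$, then \eqref{galerkin} has a global solution $U^j$. It satisfies \eqref{small} for every $T$, and, with constants independent of $j$ and $t$,
\begin{equation}\label{uniform}
\|U^j(t)\|_{H^m}\le C_*e^{-\mu t}\|U_0\|_{H^m},\qquad\|L_{U^j}U^j(t)\|\le C/j.
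\end{equation}
\end{proposition}

\begin{proof}
Write $U=U^j$ and $R=L_UU$, so that $S_UR$ is orthogonal to $X_j$. We work on a time interval $[0,T]$ on which $\|U\|_{H^m}\le\e_2$. The number $\e_2<\e_0$ is chosen below, independently of $j$.

\smallskip
\noindent\emph{Step 1: the time derivative.} Pair \eqref{galerkin} with $W=\pa_tU\in X_j$ in $H^{m-1}$. Since $S_0$ commutes with derivatives, \eqref{prod} gives
\begin{align*}
\tfrac\omega2\|W\|_{H^{m-1}}^2\le\la S_0W,W\ra_{H^{m-1}}&=-\la(S_U-S_0)W+S_UA_UU,W\ra_{H^{m-1}}\\
&\le C\e_2\|W\|_{H^{m-1}}^2+C\|U\|_{H^m}\|W\|_{H^{m-1}}.
\end{align*}
For small $\e_2$, it follows that
\begin{equation}\label{res}
\|\pa_tU\|_{H^{m-1}}+\|R\|_{H^{m-1}}\le C\|U\|_{H^m},
\end{equation}
and hence that \eqref{small} holds.

\smallskip
\noindent\emph{Step 2: decay.} For $|\beta|\le m$, we have
\[
S_UL_U\pa^\beta U=\pa^\beta(S_UR)-[\pa^\beta,S_U]R-S_U[\pa^\beta,A_U]U.
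\]
The first term on the right is orthogonal to $\pa^\beta U\in X_j$. By \eqref{comm} and \eqref{res}, the other two have $L^2$ norm at most $C\|U\|_{H^m}^2$. Apply \eqref{energy} to $V=\pa^\beta U$ and sum over $\beta$. This yields
\[
\mathcal X'+4\mu\mathcal X\le C\e_2\mathcal X,\qquad\text{where}\quad\mathcal X:=\sum_{|\beta|\le m}\la S_U\pa^\beta U,\pa^\beta U\ra\sim\|U\|_{H^m}^2.
\]
Fix $\e_2$ so that also $C\e_2\le2\mu$. Then the first bound in \eqref{uniform} holds on $[0,T]$ with some $C_*\ge1$. If $C_*\|U_0\|_{H^m}\le\e_2/2$, the norm $\|U\|_{H^m}$ can therefore never reach $\e_2$. So the solution is global, and the bounds hold for all times.

\smallskip
\noindent\emph{Step 3: the residual.} The first component of $R$ is $\pa_ta+\nabla\cdot(\rho u)$, which has mean zero. Thus $R\in\cH$, and $\|R-P_jR\|\le j^{-1}\|\nabla R\|\le C/j$ by \eqref{res}, since $m\ge2$. Finally,
\[
\|R\|^2\le C\la S_UR,R\ra=C\la S_UR,R-P_jR\ra\le Cj^{-1}\|R\|.\qedhere
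\]
\end{proof}

\section{Global existence of solutions: proof of Theorem \ref{thm1}}\label{sec:4}

We first compare two approximate solutions. Let $U$ and $\tilde U$ be admissible. Assume that $U$ satisfies \eqref{small}, that $\nabla\tilde U$ is bounded, and that $\tilde\rho$ stays in a compact subset of $(0,\infty)$. The difference $V=\tilde U-U$ solves
\[
L_UV=L_{\tilde U}\tilde U-L_UU-(A_{\tilde U}-A_U)\tilde U.
\]
The nonlocal terms cancel in $A_{\tilde U}-A_U$, so the last term is bounded pointwise by $C|V|$. By \eqref{duhamel} and Gr\"onwall's lemma,
\begin{equation}\label{stab}
\sup_{[0,T]}\|\tilde U-U\|\le C_T\Bigl(\|\tilde U(0)-U(0)\|+\int_0^T\bigl(\|L_{\tilde U}\tilde U\|+\|L_UU\|\bigr)\,dt\Bigr),
\end{equation}
where $C_T$ depends on $T$ and on the bounds assumed for $\tilde U$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $U_0=(\rho_0-1,u_0)\in\cH$. Since $\|U_0\|_{H^m}\sim\|(h_0,u_0)\|_{H^m}$, Proposition \ref{prop} applies when $\e$ is small. Let $T>0$ be arbitrary.

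\smallskip
\noindent\emph{Existence and decay.} By \eqref{uniform} and \eqref{stab}, the sequence $U^j$ converges in $\mc([0,T];\cH)$ to some $U$ with $U(0)=U_0$. It is bounded in $H^m$, so by interpolation it also converges in $\mc([0,T];\mc^1)$. Hence
\[
\pa_tU^j=L_{U^j}U^j-A_{U^j}U^j\longrightarrow-A_UU\qquad\text{in }\mc([0,T];L^2).
\]
Since $\pa_tU^j$ is bounded in $H^{m-1}$, this convergence is also uniform. Thus $U$ is a global $\mc^1$ solution of $L_UU=0$. By Fatou's lemma for Fourier coefficients, it satisfies \eqref{small} and
\[
\|U(t)\|_{H^m}\le C_*e^{-\mu t}\|U_0\|_{H^m}\qquad\text{for every }t\ge0.
\]

\smallskip
\noindent\emph{Continuity in $H^m$.} Let $|\beta|\le m$ and $V=\pa^\beta U$. By \eqref{comm}, the distribution $F:=L_UV=-[\pa^\beta,A_U]U$ belongs to $L^\infty(0,T;L^2)$. The functions $J_\eta V$ are admissible, and $J_\eta V(0)\to V(0)$ in $L^2$. Lemma \ref{lem:classical}(iii) and dominated convergence give
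\[
L_UJ_\eta V=J_\eta F+\sum_{i=1}^d[B_i\pa_i,J_\eta]V\longrightarrow F\qquad\text{in }L^1(0,T;L^2).
\]
Applying \eqref{duhamel} to $J_\eta V-J_{\eta'}V$, we see that $J_\eta V$ is Cauchy in $\mc([0,T];L^2)$. Its limit is $V$, so $U\in\mc([0,\infty);H^m)$. The Lipschitz map $a\mapsto h$ now gives a solution $(h,u)\in\mc([0,\infty);H^m)$ of \eqref{ERh} with the stated decay.

\smallskip
\noindent\emph{Uniqueness.} Let $(\tilde h,\tilde u)\in\mc([0,\infty);H^m)$ be any solution with the same data. The first equation of \eqref{ERh} shows that $\tilde h$ is $\mc^1$ and that the sound speed $\tilde s=\sqrt\gamma+\frac{\gamma-1}2\tilde h$ satisfies
\[
\pa_t\tilde s+\tilde u\cdot\nabla\tilde s=-\tfrac{\gamma-1}2\,\tilde s\,\nabla\cdot\tilde u.
\]
So $\tilde s$ stays positive along characteristics, and $\tilde\rho=\rho(\tilde h)$ is a positive $\mc^1$ solution of the continuity equation, with mean one. The second equation gives $\pa_t\tilde u\in\mc([0,T];L^2)$. Therefore \eqref{stab} applies to $\tilde U=(\tilde\rho-1,\tilde u)$, and its right-hand side vanishes. Hence $\tilde U=U$.
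\end{proof}

\section{Large-time behavior of bounded solutions: proof of Theorem \ref{thm2}}\label{sec:5}

As in \cite{CJL}, we perturb the physical energy by a cross term. We build this term from the momentum, so that the convection is in divergence form.

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $\Pi$ by $\Pi(1)=\Pi'(1)=0$ and $\Pi''(\rho)=\gamma\rho^{\gamma-2}$, and set
\[
\mathcal E:=\int\Bigl(\frac12\rho|u|^2+\Pi(\rho)-\frac\lambda2aKa\Bigr)\,dx,\qquad\mathcal G:=\la\rho u,Qa\ra.
\]
If $\lambda_0\le\frac12\min_{[\rho_*,\rho^*]}\Pi''$, then $\mathcal E\sim\|U\|^2$. Also $|\mathcal G|\le C\|U\|^2$. Multiply the momentum equation by $u$, and use $\nabla\rho^\gamma=\rho\nabla\Pi'(\rho)$ and $\la\rho u,\nabla Ka\ra=\la\pa_ta,Ka\ra$. This gives
\[
\mathcal E'=-\nu\int\rho|u|^2\,dx\le-\nu\rho_*\|u\|^2.
\]
Next, \eqref{ER} and $\nabla\cdot Qa=-a$ give
\[
\mathcal G'=-\la\rho^\gamma-1,a\ra+\lambda\la Ka,a\ra+\lambda\int a\,Qa\cdot\nabla Ka\,dx+\la\rho u\otimes u,\nabla Qa\ra-\nu\mathcal G-\la\rho u,Q\nabla\cdot(\rho u)\ra.
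\]
The first term is at most $-\|a\|^2$, because $(\rho^\gamma-1)a\ge a^2$ for $\gamma\ge1$. By Lemma \ref{lem:riesz} with $r=2$ and $w=Qa$, the next two sum to at most $\lambda(1+C(d)\rho^*)\|a\|^2$. By \eqref{Q} and the bounds on $\rho$ and $u$, the last three sum to at most $C\|u\|\|a\|+C\|u\|^2$. If we also require $\lambda_0(1+C(d)\rho^*)\le1/2$, then
\[
\mathcal G'\le-\tfrac14\|a\|^2+C\|u\|^2.
\]
For small $\eta>0$, we conclude that $\mathcal E+\eta\mathcal G\sim\|U\|^2$ and $(\mathcal E+\eta\mathcal G)'\le-c\|U\|^2$. Hence $\|U(t)\|\le Ce^{-\mu t}\|U(0)\|$ for some $\mu>0$. Since $|h|\sim|a|$ for $\rho_*\le\rho\le\rho^*$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} N. J. Alves, J. A. Carrillo, and Y.-P. Choi, Weak-strong uniqueness and high-friction limit for Euler--Riesz systems, arXiv:2404.18108.

\bibitem{AGT} N. J. Alves, L. Grafakos, and A. E. Tzavaras, A bilinear fractional integral operator for Euler--Riesz systems, arXiv:2409.18309.

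\bibitem{Cea} J. C\'ea, Approximation variationnelle des probl\`emes aux limites, Ann. Inst. Fourier 14 (1964), 345--444.

\bibitem{CSX} M. Chi, L.-Y. Shou, and J. Xu, The pressureless damped Euler--Riesz system in the critical regularity framework, arXiv:2406.19955.

\bibitem{CJe} Y.-P. Choi and I.-J. Jeong, On well-posedness and singularity formation for the Euler--Riesz system, J. Differential Equations 306 (2022), 296--332.

\bibitem{CJ23} Y.-P. Choi and J. Jung, The pressureless damped Euler--Riesz equations, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 593--630.

\bibitem{CJL} Y.-P. Choi, J. Jung, and Y. Lee, Damped Euler system with attractive Riesz interaction forces, arXiv:2309.00210.

\bibitem{Fr} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{FL} K. O. Friedrichs and P. D. Lax, Systems of conservation equations with a convex extension, Proc. Nat. Acad. Sci. U.S.A. 68 (1971), 1686--1688.

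\bibitem{LT} C. Lattanzio and A. E. Tzavaras, From gas dynamics with large friction to gradient flows describing diffusion theories, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{Maj} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, New York, 1984.

\bibitem{Ros} M. Rosenzweig, Commutators, mean-field, and supercritical mean-field limits for Coulomb/Riesz gases, arXiv:2603.02169.

\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995), 1077--1104.

\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), Duke Math. J. 169 (2020), 2887--2935.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.

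\bibitem{SXZ} A. \'Swierczewska-Gwiazda, Y. Xu, and J. Zhang, $L^2$--$L^\infty$ decay estimates and inviscid limits for global smooth solutions to the compressible Navier--Stokes--Riesz system, arXiv:2607.05562.

\end{thebibliography}

\end{document}
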